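\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\grundy}{{\sc Grundy Coloring}\xspace}
\newcommand{\tsat}{{\sc 3CNF-SAT}\xspace}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Legal}{\mathsf{Legal}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ {\bf Input:} #2\\ {\bf Question:} #3\end{minipage}}\medskip}

\begin{document}

\title{The Grundy number of planar graphs and of graphs of bounded treewidth: tight lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Grundy number is the largest number of colors that the greedy algorithm can use on a graph. We prove that computing it on $n$-vertex planar graphs takes time $n^{\Theta(\log n)}$, assuming the Exponential Time Hypothesis. The same construction shows that the known running times $n^{O(t^2)}$ for treewidth $t$ and $2^{O(p^2)}n^{O(1)}$ for pathwidth $p$ are optimal, and that the problem is not fixed-parameter tractable by the size of a feedback vertex set. This answers three questions of Belmonte et al.~\cite{belmonte}. Under the Strong Exponential Time Hypothesis we determine the exponent for treewidth up to a factor of $1+o(1)$, in terms of an extremal constant. The reductions build on the encoding by pairs of Pilipczuk~\cite{pilipczuk}, with a color taking the place of one vertex of the pair.
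\end{abstract}

\section{Introduction}

The greedy algorithm, also called First-Fit, visits the vertices of a graph in some order and gives each of them the least positive integer not yet present among its neighbours. The largest number of colors obtainable in this way is the \emph{Grundy number} $\Gamma(G)$~\cite{christen}. Computing it is NP-hard in general~\cite{zaker} and takes linear time on trees~\cite{hhb}.

On sparse graphs the Grundy number is small but unbounded: it is $O(d\log n)$ on $d$-degenerate graphs~\cite{irani}. This leads to unusual running times. Telle and Proskurowski~\cite{telle} decide whether $\Gamma(G)\geq k$ in time $2^{O(kt)}n$ on graphs of treewidth $t$, and so compute the Grundy number in time $n^{O(t^2)}$. Bonnet et al.~\cite{bfks} gave a quasi-polynomial algorithm for planar graphs, and more generally for classes excluding an apex minor. Hence the planar problem is unlikely to be NP-hard. However, no polynomial algorithm has been found, and to our knowledge there has been no evidence against one.

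The known lower bounds for width parameters are far from these algorithms. Under the \emph{Exponential Time Hypothesis} (ETH), Bonnet et al.~\cite{bfks} excluded time $2^{o(t\log t)}n^{O(1)}$. Belmonte et al.~\cite{belmonte} proved W[1]-hardness for treewidth and excluded time $n^{o(\sqrt t)}$. They also showed that time $2^{O(p^2)}n^{O(1)}$ suffices for pathwidth $p$, so the problem separates the two parameters. They asked whether the bound for pathwidth is optimal, whether the gap for treewidth can be closed, and what happens when the parameter is the size of a feedback vertex set.

All the algorithms above pay for the same thing. Every vertex of a separator stores its own color and the set of colors already seen around it. In the terms of Pilipczuk's logical framework for single exponential algorithms~\cite{pilipczuk}, these are a \emph{prediction} and a \emph{history}. For fixed $k$ they have constant size, but in general the history takes $k$ bits. The same work gives a way of showing that a separator must carry quadratically many bits. To prove hardness of hitting short cycles, it names the literals of a formula by \emph{pairs} of vertices from a set of square root size, and attaches to this set many small, mutually independent gadgets.

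This suggests a question: can the pairs formed by a vertex and a color be put to the same use?

\medskip\noindent{\bf Our contribution.} We show that they can. We introduce a model of constraints, based on scheduling unit jobs with deadlines, in which one constraint can verify a whole formula of size $L$. We then prove that such a constraint can be simulated by a single vertex and about $L$ colors.

Arranging these vertices in a grid, we prove that under ETH the Grundy number of planar graphs cannot be computed in time $n^{o(\log n)}$, which is tight. Arranging them in a path, we exclude time $n^{o(t^2)}$ for treewidth, $2^{o(p^2)}n^{O(1)}$ for pathwidth and even for treedepth, and $n^{o(f)}$ for a feedback vertex set of size $f$. These bounds are tight as well, and they answer the three questions of Belmonte et al.

Finally, under the \emph{Strong Exponential Time Hypothesis} (SETH) we prove that the optimal exponent for treewidth $t$ is $(1+o(1))\gamma_t t$. Here $\gamma_t$ is the best constant in the inequality $\Gamma(G)\leq\gamma_t\log_2 n+1$ for graphs of treewidth $t$. It lies between $t/2$ and $(t+1)\ln 2$.

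Besides the encoding by pairs, we borrow several ideas. Supplying colors by pendant binomial trees, and restricting colors by degrees, are features of the reductions in~\cite{bfks,belmonte}. Routing along rows and columns is familiar from {\sc Grid Tiling}~\cite{marx}. Repeating the tests until a monotone quantity stabilizes is a device of Lokshtanov et al.~\cite{lms}.

\medskip\noindent{\bf Outline.} Section~\ref{sec:prelim} fixes the notation and collects the upper bounds, which are proved in Appendix~\ref{app:upper}. Section~\ref{sec:model} defines the model of constraints. Section~\ref{sec:compile} translates it into graphs, using one auxiliary construction given in Appendix~\ref{app:sources}. Planar graphs are treated in Section~\ref{sec:planar} and width parameters in Section~\ref{sec:width}, with the proof of the bound under SETH in Appendix~\ref{app:seth}. We close with open problems in Section~\ref{sec:conclusions}.

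\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}

Graphs are simple and undirected, $n$ is the number of vertices, and $[x]=\{1,\ldots,x\}$. Logarithms are binary unless a base is shown.

\begin{definition}
A \emph{Grundy coloring} of $G$ assigns positive integers to some of the vertices, so that adjacent colored vertices have different colors and every vertex of color $c$ has a neighbour of each color in $[c-1]$.
\end{definition}

The number $\Gamma(G)$ is the largest color occurring in a Grundy coloring. Indeed, First-Fit always outputs a Grundy coloring, and it extends a given one if the colored vertices are presented first, in the order of their colors.

\defproblem{\grundy}{A graph $G$ and an integer $k$}{Is $\Gamma(G)\geq k$?}

We use three simple facts.
\begin{itemize}
\item[(F1)] The color of $v$ is at most $\deg(v)+1$. It is at most $\deg(v)$ if $v$ has a neighbour of a higher color.
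\item[(F2)] Uncoloring one color class and decreasing all higher colors by one gives a Grundy coloring. Hence a vertex that can receive color $c$ can receive every color in $[c]$, and deleting a vertex decreases $\Gamma$ by at most one.
\item[(F3)] Uncoloring all vertices with colors above a threshold gives a Grundy coloring.
\end{itemize}

By the Sparsification Lemma~\cite{ipz}, ETH implies that there are constants $\varepsilon_0>0$ and $B_0$ such that \tsat on formulas with $m$ clauses, in which every variable occurs at most $B_0$ times, has no $O(2^{\varepsilon_0m})$ time algorithm. SETH~\cite{ip} asserts that for every $\varepsilon>0$ there is $q$ such that satisfiability of $q$-CNF formulas with $\nu$ variables has no $O(2^{(1-\varepsilon)\nu})$ time algorithm.

\subsection{Width parameters and upper bounds}

We use the standard notions of treewidth, pathwidth and treedepth; see~\cite{book}. Pathwidth is smaller than treedepth. Whenever a width parameter or a feedback vertex set is discussed, the corresponding decomposition or set is a part of the input. For $t\geq1$ let
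$$\gamma_t=\sup\left\{\frac{\Gamma(H)-1}{\log|V(H)|}\ :\ |V(H)|\geq 2 \text{ and $H$ has treewidth at most $t$}\right\}.$$

\begin{lemma}\label{lem:gamma}
For every $t\geq 1$ we have $t/2\leq\gamma_t\leq(t+1)\ln2$.
\end{lemma}

The next statement is essentially known~\cite{telle,bfks,belmonte}. As we need precise exponents, we include a proof in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:upper}
\grundy can be solved in time
\begin{enumerate}
\item $2^{O(k^2)}n^{O(1)}$, and also $n^{O(\log n)}$, on planar graphs;
\item $2^{O(t)}n^{\gamma_t(t+1)+O(1)}$ on graphs of treewidth $t$;
\item $2^{O(p^2)}n^{O(1)}$ on graphs of pathwidth $p$;
\item $2^{O(f^2)}n^{f+O(1)}$ on graphs with a feedback vertex set of size $f$.
\end{enumerate}
\end{proposition}

\section{The model of constraints}\label{sec:model}

We describe the model in two stages. First we define a single constraint. Then we explain how constraints are assembled into a system.

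\subsection{Jobs and constraints}

A \emph{job} $J$ consists of an integer \emph{offset} $\delta_J\geq0$ and a nonempty list $\Lambda_J$ of Boolean literals. Under a truth assignment, the \emph{deadline} of $J$ is $\delta_J$ plus the number of true literals in $\Lambda_J$. A \emph{constraint} is a set of jobs, possibly empty. It is \emph{satisfied} if its jobs can be given pairwise different positive integers, called \emph{slots}, so that the slot of every job is at most its deadline.

\begin{example}
Take three jobs with offset $2$ and lists $(x)$, $(\neg y)$, $(z)$. One of them has to use slot $3$. So the constraint is satisfied exactly when $x\vee\neg y\vee z$ holds.
\end{example}

Clauses placed in disjoint ranges of slots do not interfere. This lets a single constraint express a long formula.

\begin{lemma}\label{lem:cnf}
Every CNF formula with nonempty clauses and $L$ occurrences of literals is equivalent to a constraint with $L$ jobs. Each occurrence gives one job, whose list is this literal alone and whose offset is smaller than $L$.
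\end{lemma}
\begin{proof}
Let $s_j$ be the total length of the first $j$ clauses. Give offset $s_j-1$ to the jobs of the $j$-th clause. If this clause has a true literal, its job can use slot $s_j$, and the other jobs of the clause can use slots $s_{j-1}+1,\ldots,s_j-1$. If the clause is false, then all $s_j$ jobs of the first $j$ clauses have deadlines at most $s_j-1$, so they cannot be scheduled. \qed
\end{proof}

\subsection{Systems}

\begin{definition}\label{def:system}
A \emph{system} with \emph{horizon} $L$ and \emph{list length} $D\geq 1$ consists of variables, pairwise disjoint constraints over them, and a rooted tree on the set of constraints, called the \emph{spine}. We require the following.
\begin{itemize}
\item Every constraint has at most $L$ jobs, every job satisfies $\delta_J+|\Lambda_J|\leq L$, and every variable occurs in at most $L$ lists.
\item Every list has at most $D$ literals. A list with two or more literals, called \emph{long}, consists of distinct unnegated variables. No variable occurs in two long lists.
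\item The children of every constraint $C$ in the spine are numbered $1,\ldots,a(C)$.
\end{itemize}
The system is \emph{satisfiable} if some assignment satisfies all its constraints.
\end{definition}

The root of the spine has depth $0$, and the $i$-th child of $C$ has depth $\depth(C)+i$. The \emph{height} of the system is the largest depth. The spine has no influence on satisfiability. It only tells the graph how to demand that all the constraints hold.

The \emph{core} of a system is the following graph. It has a vertex for every constraint, job and variable, and one more vertex $z$. It contains the edges of the spine, and $z$ is adjacent to the root of the spine. Every job is adjacent to its constraint. If $\Lambda_J$ contains an unnegated variable $x$, then $J$ is adjacent to $x$. If it contains $\neg x$, then $J$ is joined to $x$ by a path of length two through a new \emph{negation vertex}. In both cases the neighbour of $J$ is called the \emph{vertex of the literal}.

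\section{Expressing systems by greedy colorings}\label{sec:compile}

The core will be completed by pendant graphs that supply colors.

\begin{definition}
A \emph{source of rank $r$} is a graph with a distinguished \emph{root} that has degree $r-1$ and receives color $r$ in some Grundy coloring. To \emph{attach} a source to a vertex $v$ means to add a new copy of it and join its root with $v$.
\end{definition}

By (F2), the root of an attached source of rank $r$ can be given any color in $[r]$. By (F1), its color is at most $r$ whenever it is lower than the color of $v$.

\begin{example}
The clique $K_r$ is a source of rank $r$. So is the \emph{binomial tree} $T_r$, obtained by attaching $T_1,\ldots,T_{r-1}$ to a new root. It has $2^{r-1}$ vertices. Both graphs have maximum degree $r-1$.
\end{example}

For treewidth we need sources lying between these two extremes. They are constructed in Appendix~\ref{app:sources}.

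\begin{lemma}\label{lem:sources}
Fix a graph $H$ with $\eta$ vertices, treewidth at most $t$ and $\Gamma(H)=\mu+1\geq2$. For all $r\leq k-2$ one can construct a source of rank $r$ with maximum degree at most $k-2$, treewidth at most $t$ and $O(k\cdot\eta^{k/\mu})$ vertices. The hidden constant depends only on $H$.
\end{lemma}

We now prove the statement on which all our lower bounds rest.

\begin{theorem}\label{thm:compile}
Let $\Sys$ be a system with horizon $L$, list length $D$ and height $h$, and let $k=D+L+h+4$. Suppose that for every $r\in[k-2]$ we are given a source of rank $r$ and maximum degree at most $k-2$. Then we can attach at most $k$ of these sources to every vertex of the core, so that the resulting graph $G$ satisfies $\Gamma(G)\geq k$ if and only if $\Sys$ is satisfiable. The construction takes time polynomial in the size of $G$.
\end{theorem}

\begin{proof}
Let $b=D+2$, and let $\kappa(C)=k-1-\depth(C)$ for every constraint $C$. Since $\depth(C)+a(C)\leq h$, we have
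\begin{equation}\label{eq:room}
\kappa(C)-1-a(C)\geq k-2-h=b+L.
\end{equation}

The idea is as follows. A constraint $C$ is meant to receive color $\kappa(C)$, and it has just enough neighbours for that. Its jobs therefore need different colors, and color $b+s$ stands for slot $s$. A variable is false when it has color $1$. Every job sees color $1$ anyway, so only its true literals help it to reach a higher color.

\medskip\noindent{\bf Construction.} We attach the following sources.
\begin{itemize}
\item To $z$: $k-2$ sources of rank $k-2$.
\item To a constraint $C$ with $|C|$ jobs: $b$ sources of rank $b$, and $\kappa(C)-1-a(C)-b-|C|$ sources of rank $\kappa(C)-1-a(C)$. The latter number is nonnegative by~\eqref{eq:room}.
\item To a job $J$: one source of rank $1$, which is a leaf, and $b+\delta_J-2$ sources of rank $k-2$.
\item To a variable: $b-1$ sources of rank $k-2$.
\end{itemize}
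Negation vertices get no sources. The \emph{dependents} of a constraint $C$ are its children, its jobs and the roots of its sources. There are exactly $\kappa(C)-1$ of them, and $C$ has one further neighbour, its parent or $z$. Thus $\deg(C)=\kappa(C)$.

Let $C_0$ be the root of the spine. The vertices $z$ and $C_0$ have degree $k-1$. A job has degree $b+\delta_J+|\Lambda_J|\leq b+L$, and a variable has degree less than $b+L$. Hence all vertices other than $z$ and $C_0$ have degree at most $k-2$.

\medskip\noindent{\bf From an assignment to a coloring.} Take a satisfying assignment and a schedule for every constraint. Let $\pos(x)\in[D]$ be the position of $x$ in its long list, or $1$ if it is in none. Color $z$ with $k$, every constraint $C$ with $\kappa(C)$, and a job scheduled in slot $s$ with $b+s$. A true variable $x$ gets color $\pos(x)+2\leq b$, and its negation vertices stay uncolored. A false variable gets color $1$, and its negation vertices get color $2$.

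Jobs have colors in $\{b+1,\ldots,b+L\}$ and constraints have higher ones, so the coloring of the core is proper. We use sources to supply the missing lower colors, and leave the unused sources uncolored. It remains to check that there are enough of them.

The vertex $z$ sees color $k-1$ on $C_0$ and gets the other colors from its sources. A constraint $C$ sees the $a(C)$ highest colors it needs on its children. It gets the colors in $[b]$ from the sources of rank $b$. Its jobs have $|C|$ different colors between these two ranges, and the remaining sources fill the gaps. A variable needs at most $b-1$ colors, and a colored negation vertex sees color $1$ on its variable.

Finally, consider a job $J$ in slot $s$ with $\tau$ true literals, so that $s\leq\delta_J+\tau$. The leaf supplies color $1$. The vertices of the true literals have $\tau$ different colors in $\{2,\ldots,b\}$. So $b+s-2-\tau\leq b+\delta_J-2$ colors are missing, and the sources of $J$ suffice.

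\medskip\noindent{\bf From a coloring to an assignment.} Take a Grundy coloring that uses color $k$. A vertex of color $k$ has a neighbour of color $k-1$, and by (F1) both have degree at least $k-1$. So these two vertices are $z$ and $C_0$, in some order.

Call a constraint $C$ \emph{full} if its color is at least $\kappa(C)$ and its dependents have the colors $1,\ldots,\kappa(C)-1$, each exactly once. The root $C_0$ is full, because its $k-2$ dependents have to supply all the colors in $[k-2]$.

Let $C$ be full. By (F1), the color of each dependent is at most its degree. By~\eqref{eq:room}, the jobs and the roots of the sources of $C$ therefore have colors at most $\kappa(C)-1-a(C)$. The $i$-th child has color at most $\kappa(C)-i$. Thus color $\kappa(C)-1$ is on the first child, color $\kappa(C)-2$ is on the second, and so on. Each child $C'$ has color $\kappa(C')$ and a parent of a higher color, so its $\kappa(C')-1$ dependents supply all its lower colors. Hence $C'$ is full. By induction, all constraints are full.

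The $b$ sources of rank $b$ attached to a constraint use up the colors in $[b]$. Consequently its jobs have pairwise different colors, all greater than $b$. Schedule a job of color $b+s$ in slot $s$. Declare a variable false if it has color $1$, and true otherwise, also when it is uncolored.

We verify the deadlines. A job $J$ of color $b+s$ needs $b+s-2$ neighbours with the colors $2,\ldots,b+s-1$. Neither its constraint nor its leaf is among them. Nor is the vertex of a false literal. For an unnegated variable this holds by definition. If the false literal is $\neg x$, then neither $x$ nor $J$ has color $1$, so the negation vertex between them cannot have a color above $1$. Only the $b+\delta_J-2$ remaining sources and the $\tau$ true literals are left. Hence $s\leq\delta_J+\tau$, and all constraints are satisfied. \qed
\end{proof}

Sources are attached by bridges. So $G$ is planar if the core and the sources are planar, and its treewidth is the largest among those of the core and the sources.

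\section{Planar graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
Assuming ETH, \grundy on planar graphs can be solved neither in time $n^{o(\log n)}$ nor in time $2^{o(k^2)}n^{O(1)}$.
\end{theorem}

A constraint can verify many clauses that have nothing to do with one another. In particular, many wires can cross inside a single vertex, and no crossover gadget is needed.

\begin{proof}
Let $\varphi$ be a 3CNF formula with $m\geq 1$ clauses and at most $3m$ variables. Let $\ell=\lceil\sqrt{3m}\rceil$, and consider the $\ell\times\ell$ grid. Assign the variables to rows and the clauses to columns, at most $\ell$ to each.

For every variable $x$ of $\varphi$ and every grid edge $e$ in the row of $x$, create a variable $x_e$. For every occurrence $o$ of a literal in a clause and every grid edge $e$ in the column of this clause, create a variable $y_{o,e}$. With the node $(i,j)$ in row $i$ and column $j$ we associate a CNF formula $F_{i,j}$ with the following clauses.
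\begin{enumerate}
\item If two horizontal edges $e,e'$ meet at the node, clauses expressing $x_e=x_{e'}$ for every $x$ of row $i$.
\item If two vertical edges $e,e'$ meet at the node, clauses expressing $y_{o,e}=y_{o,e'}$ for every $o$ of column $j$.
\item Fix a vertical edge $e$ and a horizontal edge $e'$ at the node. For every $o$ of column $j$ whose variable $x$ belongs to row $i$, the clause $\neg y_{o,e}\vee x_{e'}$ or $\neg y_{o,e}\vee\neg x_{e'}$, according to the sign of $o$.
\item If $i=1$, let $e$ be the vertical edge at the node. For every clause of column $j$, the disjunction of $y_{o,e}$ over its occurrences $o$.
\end{enumerate}

If $\varphi$ is satisfiable, then giving $x_e$ the value of $x$ and $y_{o,e}$ the value of $o$ satisfies all $F_{i,j}$. Conversely, suppose that all $F_{i,j}$ hold. By items 1 and 2, all copies of each $x$ agree, and so do all copies of each $y_o$. By item 4, every clause of $\varphi$ has an occurrence $o$ with $y_o$ true. By item 3, the literal of this occurrence is true. So $\varphi$ is satisfiable.

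The formula $F_{i,j}$ has at most $4\ell+12\ell+6\ell+3\ell=25\ell$ occurrences of literals, and every new variable is used by at most two formulas. Let $C_{i,j}$ be the constraint obtained from $F_{i,j}$ by Lemma~\ref{lem:cnf}. We may take $L=50\ell$ and $D=1$.

Root the spine at $C_{1,1}$. For $j<\ell$, the first child of $C_{i,j}$ is $C_{i,j+1}$. For $i<\ell$, the second child of $C_{i,1}$ is $C_{i+1,1}$. The height is at most $3\ell$.

The core is planar. To see this, draw the constraints at the nodes of the grid. A variable belonging to an edge $e$ is joined only to the two ends of $e$, by internally disjoint paths of length two or three. So all variables of $e$, with their paths, can be drawn side by side along $e$. The edges of the spine are edges of the grid, and $z$ has degree one.

Apply Theorem~\ref{thm:compile} with binomial trees as sources. We obtain a planar graph $G$ and a number $k=O(\sqrt m)$ such that $\Gamma(G)\geq k$ if and only if $\varphi$ is satisfiable. The graph has $n\leq 2^km^{O(1)}=2^{O(\sqrt m)}$ vertices. Either of the two running times would thus solve \tsat in time $2^{o(m)}$. \qed
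\end{proof}

Together with Proposition~\ref{prop:upper}, this shows that under ETH the planar problem is neither polynomial-time solvable nor NP-hard.

\section{Width parameters}\label{sec:width}

The next reduction is the closest to that of~\cite{pilipczuk}. Every clause is named by a pair consisting of one of $t$ vertices and a range of colors. Removing these $t$ vertices leaves one independent gadget for each variable.

\begin{theorem}\label{thm:eth}
Assuming ETH, there is $\delta>0$ such that \grundy cannot be solved in time
\begin{enumerate}
\item $O(n^{\delta t^2})$ on graphs of treewidth at most $t$, for any sufficiently large fixed $t$;
\item $2^{o(d^2)}n^{O(1)}$ on graphs of treedepth $d$, and hence also on graphs of pathwidth $d$;
\item $O(n^{\delta f})$ on graphs with a feedback vertex set of size $f$, for any sufficiently large fixed $f$.
\end{enumerate}
In particular, times $g(t)n^{o(t^2)}$ and $g(f)n^{o(f)}$ are excluded for every function $g$.
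\end{theorem}

\begin{proof}
Let $\varphi$ be a 3CNF formula with $m$ clauses and at most $B_0$ occurrences of each variable. For a number $t$ to be specified, split the clauses into $t$ groups of size at most $\lceil m/t\rceil$. Turn each group into a constraint by Lemma~\ref{lem:cnf}, and let the spine be a path.

The resulting system is satisfiable if and only if $\varphi$ is. It has horizon $L=\max(3\lceil m/t\rceil,B_0)$, list length $1$ and height $t-1$. So Theorem~\ref{thm:compile} applies with $k=L+t+4$. After deleting the $t$ constraints, the core consists of the isolated vertex $z$ and of one tree per variable. This tree has the variable at its center and radius at most two. The three claims follow from three choices of sources.

For the first claim, fix $t$. By Lemma~\ref{lem:gamma} there is a graph $H$ of treewidth at most $t$ with $\mu\geq(t/3)\log\eta$, in the notation of Lemma~\ref{lem:sources}. With the sources given by that lemma, $G$ has treewidth at most $t+1$. As $k=3m/t+O(1)$, we have
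$$n\leq2^{3k/t}m^{O(1)}\leq2^{9m/t^2}m^{O(1)}.$$
For large $t$, an $O(n^{\delta(t+1)^2})$ time algorithm would decide $\varphi$ in time $2^{36\delta m}m^{O(1)}$. This is impossible for $\delta=\varepsilon_0/37$.

For the second claim, take $t=\lceil\sqrt m\rceil$ and use cliques. Then $k=O(\sqrt m)$ and $n=m^{O(1)}$. Eliminate first the constraints, then $z$ and the variables, then the negation vertices, then the jobs, and finally the cliques. This gives an elimination forest of depth at most $t+3+k=O(\sqrt m)$. So the algorithm would decide $\varphi$ in time $2^{o(m)}$.

For the third claim, fix $t=f$ and use binomial trees. The constraints form a feedback vertex set, and $n\leq2^{3m/f}m^{O(1)}$. For large $f$, the algorithm would decide $\varphi$ in time $2^{3\delta m}m^{O(1)}$, which is again impossible. \qed
\end{proof}

This reduction spends three colors on every clause, so it loses a constant factor in the exponent. Under SETH the loss can be avoided.

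\begin{theorem}\label{thm:seth}
Assuming SETH, for every $\varepsilon>0$ and every sufficiently large $t$, \grundy on graphs of treewidth at most $t$ cannot be solved in time $O(n^{(1-\varepsilon)\gamma_tt})$.
\end{theorem}

The proof stores a whole assignment in almost $t$ constraints, at nearly one bit per slot. It passes the assignment along a long sequence of such constraints and tests one clause at each step. This is where long lists are needed. The details are in Appendix~\ref{app:seth}. Together with Proposition~\ref{prop:upper} and Lemma~\ref{lem:gamma}, the theorem shows that the optimal exponent is $(1+o(1))\gamma_tt$.

\section{Conclusions and open problems}\label{sec:conclusions}

We have shown that in greedy coloring, a vertex of a separator really carries about one bit per color. Under ETH this settles the complexity of the Grundy number on planar graphs, and for the parameters treewidth, pathwidth, treedepth and feedback vertex set.

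The exponent in Theorem~\ref{thm:seth} is expressed through $\gamma_t$, which we have not determined. Our estimates place the exponent between $(\frac12-o(1))t^2$ and $(\ln2+o(1))t^2$. What remains is a purely extremal question: how few vertices can a graph of treewidth $t$ and Grundy number $k$ have?

Secondly, our lower bound for feedback vertex set relies on ETH, and the reduction does not show W[1]-hardness. Can fixed-parameter tractability be excluded assuming only that FPT differs from W[1]?

\newpage
\appendix

\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

We begin with a bound on the number of colors. It is a version of the bounds in~\cite{irani,changhsu}.

\begin{lemma}\label{lem:degenerate}
If $G$ is $d$-degenerate, where $d\geq1$, then $\Gamma(G)\leq\log_{1+1/d}(dn)+2$.
\end{lemma}
\begin{proof}
Take a Grundy coloring with highest color $k\geq2$. Let $n_j$ be the number of vertices of color at least $j$, and let $s_j=n_j+\ldots+n_k$. A vertex of color $c\geq j$ has neighbours of all the colors $j,\ldots,c-1$. So the vertices of color at least $j$ induce at least $s_{j+1}$ edges, and $dn_j\geq s_{j+1}$. It follows that $s_j\geq(1+1/d)s_{j+1}$. Hence $dn\geq s_2\geq(1+1/d)^{k-2}$. \qed
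\end{proof}

Next comes the algorithm of~\cite{telle}, with inclusion-exclusion used to make join bags cheap.

\begin{lemma}\label{lem:dp}
Given a tree decomposition of width $t$, \grundy can be solved in time $2^{k(t+1)}n^{O(1)}$.
\end{lemma}
\begin{proof}
We may assume that $k\leq n$. A \emph{state} of a vertex $v$ is a pair $(c_v,F_v)$ with $c_v\in\{0,\ldots,k\}$ and $F_v\subseteq[c_v-1]$. Here $c_v=0$ means that $v$ is uncolored, and then $F_v=\emptyset$. There are $2^k$ states. A choice of states is \emph{admissible} if for every edge $uv$ we have $c_u\notin F_v$ and $c_v\notin F_u$, and $c_u\neq c_v$ unless both are $0$. Its weight is $\prod_v(-1)^{|F_v|}$.

Fix a proper partial coloring. The admissible sets $F_v$ are exactly the sets of colors below $c_v$ that are missing around $v$. Their signs sum to $1$ if no such color is missing, and to $0$ otherwise. So the total weight is the number of Grundy colorings with colors in $[k]$.

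This weight is computed by the usual dynamic program, with one entry for each choice of states in a bag. The sign of a vertex is included when it is forgotten, and tables are multiplied entrywise at join bags. By (F3), we have $\Gamma(G)\geq k$ if and only if the count for $k$ exceeds the count for $k-1$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:upper}]
Suppose that $v$ has color $k$ in a Grundy coloring. Keep only the vertices reachable from $v$ along paths with decreasing colors. They form a Grundy coloring and lie within distance $k-1$ of $v$. So it suffices to test every subgraph induced by a ball of radius $k-1$. In a planar graph such a subgraph has a tree decomposition of width $O(k)$, computable in polynomial time~\cite{rs,book}. Lemma~\ref{lem:dp} gives time $2^{O(k^2)}n^{O(1)}$. Planar graphs are $5$-degenerate, so by Lemma~\ref{lem:degenerate} we can reject unless $k=O(\log n)$. This proves the first item.

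For the other items, run the algorithm of Lemma~\ref{lem:dp} for $k=1,2,\ldots$ until it rejects. This takes time $2^{(\Gamma(G)+1)(t+1)}n^{O(1)}$. For treewidth $t$ we have $\Gamma(G)\leq\gamma_t\log n+1$ by definition. For pathwidth $p$ we have $\Gamma(G)\leq8(p+1)$ by~\cite{djw}. If there is a feedback vertex set of size $f$, then $t\leq f+1$, and $\Gamma(G)\leq f+\log n+2$ by (F2) and Lemma~\ref{lem:degenerate}. \qed
\end{proof}

\section{Proofs of Lemmas~\ref{lem:gamma} and~\ref{lem:sources}}\label{app:sources}

Let $H$ have $\eta$ vertices, treewidth at most $t$ and $\Gamma(H)=\mu+1\geq2$. Fix a Grundy coloring in which some vertex, called the root, has color $\mu+1$. Delete all uncolored vertices and all other vertices of color $\mu+1$.

Define rooted graphs $P_0,P_1,\ldots$ as follows. The graph $P_0$ is a single vertex. To obtain $P_{d+1}$, identify every vertex of $H$ with the root of its own copy of $P_d$, and keep the root of $H$ as the root.

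By induction, $P_d$ has at most $\eta^d$ vertices and treewidth at most $t$. Moreover, it has a Grundy coloring in which the root has color $d\mu+1$ and all other vertices have lower colors. Indeed, in $P_{d+1}$ every copy supplies the colors in $[d\mu]$ to its root, so we can add $d\mu$ to all the colors of $H$.

We may also assume that the root of $H$ has exactly one neighbour of each color in $[\mu]$, by deleting its other edges. Then the root of $P_d$ has degree $d\mu$, and all degrees in $P_d$ are at most $d\mu+\eta$.

\begin{proof}[of Lemma~\ref{lem:sources}]
We define the sources $S_r$ recursively. Let $Q_i=P_{\lceil i/\mu\rceil}$ if $i\leq k-2\eta-2$, and $Q_i=S_i$ otherwise. The graph $S_r$ consists of a new root joined to the roots of disjoint copies of $Q_1,\ldots,Q_{r-1}$. By (F2) the root of $Q_i$ can receive color $i$, so $S_r$ is a source of rank $r$. Its treewidth is at most $t$.

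In a copy of the first kind, all degrees are at most $i+\mu+\eta\leq k-2$, including the joining edge. The root of a copy of the second kind has degree $i$. By induction, the maximum degree of $S_r$ is at most $k-2$.

The root and the copies of the first kind have at most $k\eta^{k/\mu+1}$ vertices together. At most $2\eta$ indices are of the second kind, and each of them at most doubles the bound. Thus $S_r$ has at most $2^{2\eta}k\eta^{k/\mu+1}$ vertices. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:gamma}]
The graph $P_d$ is $t$-degenerate, so Lemma~\ref{lem:degenerate} gives $d\mu+1\leq\log_{1+1/t}(t\eta^d)+2$. Letting $d$ tend to infinity, we get
$$\frac{\mu}{\log\eta}\leq\frac{\ln2}{\ln(1+1/t)}\leq(t+1)\ln2.$$

For the lower bound let $s=\lfloor(t+1)/2\rfloor\geq t/2$. Replace every vertex of the binomial tree $T_d$ by a clique of size $s$, and every edge by a complete bipartite graph. The result has $s2^{d-1}$ vertices and treewidth at most $2s-1\leq t$. Replacing color $c$ by the colors $(c-1)s+1,\ldots,cs$ shows that its Grundy number is at least $sd$. Letting $d$ tend to infinity gives $\gamma_t\geq s$. \qed
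\end{proof}

\section{Proof of Theorem~\ref{thm:seth}}\label{app:seth}

We may assume that $\varepsilon<1$. By SETH, there is $q$ such that satisfiability of $q$-CNF formulas with $\nu$ variables has no $O(2^{(1-\varepsilon/2)\nu})$ time algorithm. Choose an even number $B\geq 2$ so large that
$$\pi:=\left\lfloor\log\binom{B}{B/2}\right\rfloor\geq(1-\varepsilon/10)B.$$
Fix an injection from the assignments of $\pi$ variables to the subsets of $[B]$ of size $B/2$. The sets in its image are called \emph{legal}.

Let $\rho=t-c$, where $c$ depends only on $q$ and $B$ and is specified below. We take $t$ so large that $\rho\geq(1-\varepsilon/10)t$, and from now on treat $t$ as a constant.

\subsubsection*{Construction.}
Let $\varphi$ be a $q$-CNF formula with $\nu$ variables and $m=O(\nu^q)$ clauses. Let $\beta=\lceil\nu/(\rho\pi)\rceil$ and $L=\beta B$. After adding dummy variables, split the variables into groups of size $\pi$, indexed by the pairs $(i,j)\in[\rho]\times[\beta]$.

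The system has $T=m(\rho\beta B^2+1)$ \emph{generations}, divided into \emph{runs} of $m$ consecutive ones. Within each run, the generations correspond bijectively to the clauses of $\varphi$.

For every generation $g$ and group $(i,j)$ we create a \emph{cell} $(g,i,j)$. It consists of $B$ disjoint lists, each of $B$ new variables. Half of the lists are \emph{forward} and half are \emph{backward}. The cell \emph{encodes} a set $S\subseteq[B]$ if the numbers of true variables in its forward lists are exactly the elements of $S$, each taken once, and those in its backward lists are exactly the elements of $[B]\setminus S$, each taken once. There are three kinds of constraints.

\begin{itemize}
\item $\Legal(g,i,j)$ says that the cell $(g,i,j)$ encodes a legal set.
\item $\Test(g)$ concerns the at most $q$ cells of generation $g$ whose groups meet the clause of this generation. It says that they encode legal sets whose assignments satisfy the clause.
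\item $\Link(g,i)$ exists for $g<T$. For every $j\in[\beta]$, it has one job for each forward list of $(g,i,j)$ and one for each backward list of $(g+1,i,j)$. These $B$ jobs have offset $(j-1)B$.
\end{itemize}

The conditions of the first two kinds involve at most $qB^2$ variables. We write them as CNF formulas and apply Lemma~\ref{lem:cnf}. Their sizes depend only on $q$ and $B$. For large $\nu$, the first two requirements of Definition~\ref{def:system} hold with horizon $L$ and list length $B$. The spine is defined later.

\subsubsection*{Soundness.}

\begin{lemma}\label{lem:sethsound}
The constraints can be satisfied simultaneously if and only if $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Given a satisfying assignment of $\varphi$, let every cell encode the set corresponding to the assignment of its group. The constraints of the first two kinds hold. The jobs of every link have deadlines exactly $1,\ldots,L$, so the links hold as well.

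Conversely, suppose that all constraints hold, and let $S_{g,i,j}$ be the set encoded by the cell $(g,i,j)$. Take $x\in[B]$. At most $(j-1)B+x$ jobs of $\Link(g,i)$ can have deadlines at most $(j-1)B+x$. All the $(j-1)B$ jobs with smaller offsets are among them. Hence $|S_{g,i,j}\cap[x]|+|[x]\setminus S_{g+1,i,j}|\leq x$, that is,
\begin{equation}\label{eq:monotone}
|S_{g,i,j}\cap[x]|\leq|S_{g+1,i,j}\cap[x]|.
\end{equation}

Thus $\Phi(g)=\sum_{i,j,x}|S_{g,i,j}\cap[x]|$ is nondecreasing. Its values are integers between $0$ and $\rho\beta B^2$, so it is constant on some run. Within this run, \eqref{eq:monotone} is an equality for all $i,j,x$. Therefore the encoded sets do not change during the run. They describe one assignment of the variables of $\varphi$, and the tests of the run show that it satisfies every clause. \qed
\end{proof}

\subsubsection*{The bound on treewidth.}

\begin{lemma}\label{lem:sethwidth}
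After adding some empty constraints, one can choose a spine of height $o(\nu)$ so that the core has treewidth at most $\rho+c$, where $c$ depends only on $q$ and $B$.
\end{lemma}
\begin{proof}
First ignore $z$ and the spine. Create one bag for every cell $(g,i,j)$, in lexicographic order. It contains:
\begin{itemize}
\item the variables of the cell, the jobs of links that use its lists, and $\Legal(g,i,j)$ with its jobs and their negation vertices;
\item $\Test(g)$ with its jobs, their negation vertices and their variables;
\item the constraints $\Link(g,i')$ for $i'\leq i$ and $\Link(g-1,i')$ for $i'\geq i$, if they exist.
\end{itemize}
Every edge is covered, and every vertex occurs in consecutive bags. The first two items contribute at most $c_0$ vertices, where $c_0$ depends only on $q$ and $B$. The third contributes at most $\rho+1$. So this is a path decomposition of width at most $\rho+c_0$. Refine it so that vertices are introduced one at a time.

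There are $M=O(\nu^{q+2})$ constraints. Order them by their first bags, and make them the leaves of the spine in this order. Above them put $q+3$ levels of empty constraints, each having at most $a=\lceil M^{1/(q+3)}\rceil$ consecutive children. The height is at most $(q+3)a=o(\nu)$.

Add every empty constraint to all bags from the first bag of its first leaf to the first bag of its last leaf. This covers the edges of the spine. The intervals on one level are disjoint, so the width grows by at most $q+3$. The vertex $z$ is pendant. We can therefore take $c=c_0+q+3$. \qed
\end{proof}

\subsubsection*{The running time.}
Choose a graph $H$ of treewidth at most $t$ with $\mu/\log\eta\geq(1-\varepsilon/10)\gamma_t$. Apply Theorem~\ref{thm:compile} with the sources of Lemma~\ref{lem:sources}. By Lemmas~\ref{lem:sethsound} and~\ref{lem:sethwidth}, we obtain an instance $(G,k)$ equivalent to $\varphi$, together with a tree decomposition of width at most $t$. Moreover,
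$$k=L+o(\nu)\leq\frac{\nu}{(1-\varepsilon/10)^2\,t}+o(\nu),$$
and consequently
$$\log n\leq\frac{k\log\eta}{\mu}+O(\log\nu)\leq\frac{\nu}{(1-\varepsilon/10)^3\,\gamma_tt}+o(\nu).$$

The construction takes time polynomial in $n$, with an exponent independent of $t$. For large $t$ this exponent is below $(1-\varepsilon)\gamma_tt$. Since $(1-\varepsilon)/(1-\varepsilon/10)^3<1-\varepsilon/2$, an $O(n^{(1-\varepsilon)\gamma_tt})$ time algorithm would decide $\varphi$ in time $O(2^{(1-\varepsilon/2)\nu})$. This contradicts the choice of $q$. \qed

\end{document}
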